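\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\em Proof:}}{\hspace*{\fill}$\diamond$\par\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RSDP}{\ensuremath{(F,\eta)\text{-}\mathsf{SDP}}}

\begin{document}

\title{Implicit regularization by graph diffusions, \\
       without a dual program or matrix calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion on a graph, stopped early, only approximates the first
nontrivial eigenvector of the Laplacian.
Mahoney and Orecchia showed that the heat kernel, PageRank, and the lazy
random walk are nevertheless exact optima of regularized semidefinite
programs.
Their proof uses semidefinite duality, together with the convexity and the
gradients of three matrix functions.

We prove their results without these tools.
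Their structural theorem, for a general regularizer, follows by restricting
the objective to a line segment.
The three diffusions follow from a single identity, which writes the
objective as a sum of Rayleigh quotients that can all be minimized at once.
This identity needs neither convexity nor differentiability.
It also gives uniqueness, and it determines the optimum for every value of
the regularization parameter, including values at which the optimum is not
a diffusion.
\end{abstract}

\section{Introduction}
\label{sxn:intro}

Regularization trades some fit to the data for a solution that is less
sensitive to noise.
One can ask for this trade explicitly, by adding a penalty to the
objective, but one often gets it for free, by stopping an iterative
algorithm before it converges.
Mahoney and Orecchia~\cite{MO11} proved that, for the first nontrivial
eigenvector of a graph Laplacian, the two can coincide exactly.
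Once the eigenvector problem is relaxed to a semidefinite program (SDP),
penalizing by entropy, log-determinant, or a $p$-norm produces the heat
kernel, PageRank, or a lazy random walk, respectively.

Their argument has two stages.
The first is a structural theorem, proved by forming a Lagrangian with a
scalar and a matrix multiplier, inverting the gradient of the penalty,
evaluating the dual function, and invoking weak duality.
The second applies this theorem to each penalty.
For that, one must know that the penalty is a strictly convex function of
a matrix and one must know its gradient.
These facts are standard, but they take work, since a matrix need not
commute with its perturbation; they are used in~\cite{MO11} without proof.
This suggests a question:
\begin{itemize}
\item
How little is needed for a complete proof?
\end{itemize}
Our answer consists of two independent arguments of a few lines each:
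\begin{itemize}
\item
The structural theorem needs only the definitions of convexity and of the
gradient (Theorem~\ref{thm:main}).
\item
The three diffusions need only the spectral theorem
(Theorem~\ref{thm:rayleigh}) and the minimization of three functions of one
real variable (Lemmas~\ref{lem:heat}--\ref{lem:walk}).
\end{itemize}
The first argument is the textbook first-order test for a convex
minimum~\cite{BV04}, written out in full, and we claim no novelty for that
test.
The second removes the matrix analysis that the test would still require.
It is adapted from the classical proofs of the trace inequalities of
Peierls and Klein~\cite{Car10}; see Section~\ref{sxn:discussion}.

To see the idea, suppose first that the unknown matrix $X$ is diagonal in an
eigenbasis $v_j$ of the Laplacian, whose eigenvalues are $\ell_j$.
We are then choosing a probability vector $(x_j)$ to minimize a sum
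$\sum_j(\eta\ell_jx_j+f(x_j))$.
Subtracting a constant $\lambda$ from every $\ell_j$ does not change the
problem.
So if the separate minimizers of the functions
$g_j(x)=f(x)+\eta(\ell_j-\lambda)x$ happen to sum to one, they solve it.
For a general $X$, the number $g_j(x_j)$ is replaced by the Rayleigh
quotient $v_j^Tg_j(X)v_j$.
This is an average of values of $g_j$, so it is still at least $\min g_j$.

\section{Overview of the program and the three diffusions}
\label{sxn:background}

Let $G$ be a connected undirected graph on $n\ge2$ vertices with positive
edge weights, adjacency matrix $A$, and degree matrix $D$.
Its normalized Laplacian is $L=I-D^{-1/2}AD^{-1/2}$, and its random walk
matrix $M=AD^{-1}$ satisfies $D^{-1/2}MD^{1/2}=I-L$.
In symmetric form, therefore, each diffusion is a function of $L$.
\begin{itemize}
\item
\textbf{Heat Kernel.}
For time $t>0$, this is $H_t=\exp(-tL)$.
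\item
\textbf{PageRank.}
For teleportation constant $\gamma\in(0,1)$, this is
$R_\gamma=\gamma(I-(1-\gamma)M)^{-1}$, with symmetric form
\begin{equation}
\label{eqn:pr}
\widetilde R_\gamma=D^{-1/2}R_\gamma D^{1/2}
                   =\gamma\,(\gamma I+(1-\gamma)L)^{-1}.
\end{equation}
\item
\textbf{Truncated Lazy Random Walk.}
For holding probability $\alpha\in[0,1)$, this is a power of
$W_\alpha=\alpha I+(1-\alpha)M$, whose symmetric form is
\begin{equation}
\label{eqn:walk}
\widetilde W_\alpha=D^{-1/2}W_\alpha D^{1/2}=I-(1-\alpha)L.
\end{equation}
\end{itemize}

As in~\cite{MO11}, from now on all matrices are symmetric operators on the
orthogonal complement of the trivial eigenvector $D^{1/2}1$, and traces and
determinants are taken there.
This space has dimension $m=n-1$.
Fix an orthonormal basis $v_1,\dots,v_m$ of it with $Lv_j=\ell_jv_j$, where
$0<\ell_1\le\dots\le\ell_m\le2$.
We write $X\bullet Y=\Tr(XY)$ and $x_+=\max(x,0)$.
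A scalar function is applied to a matrix by applying it to the eigenvalues.

Given $\eta>0$ and a penalty $F$ on the positive semidefinite cone, with
values in $\mathbb R\cup\{+\infty\}$, the regularized program is
\begin{eqnarray*}
\RSDP: & \min        & L\bullet X+\tfrac1\eta F(X) \\
       & \mbox{s.t.} & I\bullet X=1,\quad X\succeq0 .
\end{eqnarray*}
Without the penalty, $v_1v_1^T$ is optimal, and one recovers the eigenvector
problem.

\section{Diffusions as solutions of regularized spectral problems}
\label{sxn:main}

\subsection{Two short arguments that identify the optimum}
\label{sxn:theorems}

We begin with Theorem~1 of~\cite{MO11}.
There $F$ is strictly convex, infinitely differentiable, and rotationally
invariant, and the first condition is written
$X^\star=(\nabla F)^{-1}(\eta(\lambda I-L))$.
The following statement contains that one.

\begin{theorem}
\label{thm:main}
Let $F$ be convex, and differentiable at $X^\star$.
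Suppose that
\begin{enumerate}
\item $\nabla F(X^\star)=\eta(\lambda I-L)$ for some $\lambda\in\mathbb R$,
\item $I\bullet X^\star=1$,
\item $X^\star\succeq0$.
\end{enumerate}
Then $X^\star$ is optimal for \RSDP.
If $F$ is strictly convex, it is the only optimum.
\end{theorem}
\begin{proof}
Let $X$ be feasible with $F(X)<\infty$, and let $\phi(s)$ be the objective
value at $X^\star+s(X-X^\star)$.
By convexity, as $s\downarrow0$,
\[
\phi(1)-\phi(0)\ \ge\ \frac{\phi(s)-\phi(0)}{s}\ \longrightarrow\
\bigl(L+\tfrac1\eta\nabla F(X^\star)\bigr)\bullet(X-X^\star)
=\lambda\,I\bullet(X-X^\star)=0 .
\]
Under strict convexity, two distinct optima would be beaten by their
midpoint.
\end{proof}

To apply Theorem~\ref{thm:main} to a particular penalty, one would have to
prove that penalty convex and differentiate it.
The three penalties of interest have the form $F(X)=\Tr f(X)$, the sum of
$f$ over the eigenvalues of $X$, and for these both tasks can be skipped.

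\begin{theorem}
\label{thm:rayleigh}
Let $F(X)=\Tr f(X)$ for any function
$f:[0,\infty)\to\mathbb R\cup\{+\infty\}$.
Suppose that, for some $\lambda\in\mathbb R$, each function
\[
g_j(x)=f(x)+\eta(\ell_j-\lambda)x
\]
has a unique minimizer $y_j$ on $[0,\infty)$, and that $\sum_jy_j=1$.
Then $X^\star=\sum_jy_jv_jv_j^T$ is the unique optimum of \RSDP.
\end{theorem}
\begin{proof}
Let $X$ be feasible with $F(X)<\infty$; note that $X^\star$ is such a
matrix.
Computing $\Tr(LX)$, $\Tr f(X)$, and $\Tr X=1$ in the basis $v_j$ gives
\begin{equation}
\label{eqn:key}
\eta\,L\bullet X+F(X)-\eta\lambda
\ =\ \sum_jv_j^Tg_j(X)v_j\ \ge\ \sum_jg_j(y_j).
\end{equation}
The inequality holds because $v_j^Tg_j(X)v_j$ is an average of $g_j$ over
the eigenvalues of $X$, weighted by the squared lengths of the components of
$v_j$ in the eigenspaces of $X$.
This average equals $g_j(y_j)$ exactly when all the weight is on $y_j$, that
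is, when $Xv_j=y_jv_j$.
So equality holds in~(\ref{eqn:key}) exactly when $X=X^\star$.
\end{proof}

\noindent
We add two remarks.
First, $X^\star$ may be singular in either theorem; in
Theorem~\ref{thm:main}, only one-sided derivatives into the cone are used.
Second, the proof of Theorem~\ref{thm:main} works for every symmetric $L$.
Taking $L=-\nabla F(X^\star)$, $\eta=1$, and $\lambda=0$, the theorem then
says that $F$ lies above its tangent plane on the feasible set.
So the one inequality in our proof is a consequence of any proof that uses
only the symmetry of $L$.
The duality proof relies on it when it asserts that a stationary point
minimizes the Lagrangian.

\subsection{The connection between the three penalties and the three
diffusions}
\label{sxn:lemmas}

In each case we read off $y_j$ from the sign of $g_j'$, choose $\lambda$ so
that $\sum_jy_j=1$, and apply Theorem~\ref{thm:rayleigh}.

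\paragraph{Entropy and the Heat Kernel.}
Let $F_H(X)=\Tr(X\log X)-\Tr X$, so that $f(x)=x\log x-x$, with $f(0)=0$.

\begin{lemma}
\label{lem:heat}
For $F=F_H$ and every $\eta>0$, the unique optimum is $H_\eta/\Tr H_\eta$.
\end{lemma}
\begin{proof}
The derivative $g_j'(x)=\log x+\eta(\ell_j-\lambda)$ passes from negative to
positive at $y_j=e^{\eta\lambda}e^{-\eta\ell_j}$.
Choose $\lambda$ so that $e^{-\eta\lambda}=\Tr H_\eta$.
\end{proof}

\noindent
In the other direction, the heat kernel at time $t$ arises from $\eta=t$.

\paragraph{The log-determinant and PageRank.}
Let $F_D(X)=-\log\det X$, so that $f(x)=-\log x$, with $f(0)=+\infty$.

\begin{lemma}
\label{lem:pr}
For $F=F_D$ and every $\eta>0$, the unique optimum is
$\eta^{-1}(L-\lambda I)^{-1}$, where $\lambda<\ell_1$ is determined by
$\sum_j(\ell_j-\lambda)^{-1}=\eta$.
If $\eta<\Tr L^{-1}$, the optimum equals
$\widetilde R_\gamma/\Tr\widetilde R_\gamma$ with
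$\gamma=\lambda/(\lambda-1)\in(0,1)$.
\end{lemma}
\begin{proof}
For $\lambda<\ell_1$, the derivative $g_j'(x)=-1/x+\eta(\ell_j-\lambda)$
passes from negative to positive at $y_j=\eta^{-1}(\ell_j-\lambda)^{-1}$.
The sum $\sum_j(\ell_j-\lambda)^{-1}$ increases continuously and strictly
from $0$ to $\infty$ on $(-\infty,\ell_1)$, so exactly one such $\lambda$
gives $\sum_jy_j=1$.
It is negative exactly when $\eta<\Tr L^{-1}$, and then
$\widetilde R_\gamma=-\lambda(L-\lambda I)^{-1}$ by~(\ref{eqn:pr}).
\end{proof}

\noindent
In the other direction, every $\gamma\in(0,1)$ arises, from
$\lambda=-\gamma/(1-\gamma)$ and
$\eta=\frac{1-\gamma}{\gamma}\Tr\widetilde R_\gamma$.

\paragraph{The $p$-norm and the Truncated Lazy Random Walk.}
For $p>1$, let $F_p(X)=\frac1p\Tr X^p$, so that $f(x)=x^p/p$.
Put $k=1/(p-1)$; this is the number of steps, written $q-1$ in~\cite{MO11}.

\begin{lemma}
\label{lem:walk}
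For $F=F_p$ and every $\eta>0$, the unique optimum is
$\eta^k(\lambda I-L)_+^k$, where $\lambda>\ell_1$ is determined by
$\sum_j(\lambda-\ell_j)_+^k=\eta^{-k}$.
If $\lambda\ge\max(1,\ell_m)$, the optimum equals
$\widetilde W_\alpha^k/\Tr\widetilde W_\alpha^k$ with
$\alpha=1-1/\lambda\in[0,1)$.
\end{lemma}
\begin{proof}
The derivative $g_j'(x)=x^{p-1}-\eta(\lambda-\ell_j)$ is negative for
$0<x<y_j$ and positive for $x>y_j$, where $y_j=\eta^k(\lambda-\ell_j)_+^k$.
The sum $\sum_jy_j$ increases continuously and strictly from $0$ to $\infty$
as $\lambda$ runs over $(\ell_1,\infty)$, so it equals $1$ exactly once.
If $\lambda\ge\max(1,\ell_m)$, then
$(\lambda I-L)_+=\lambda I-L=\lambda\widetilde W_\alpha$
by~(\ref{eqn:walk}).
\end{proof}

\noindent
In the other direction, suppose that $\widetilde W_\alpha$ is positive
semidefinite and nonzero, as it is for every $\alpha\in(1/2,1)$.
Then $k$ steps of the walk arise from $p=1+1/k$, $\lambda=1/(1-\alpha)$, and
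$\eta=(1-\alpha)(\Tr\widetilde W_\alpha^k)^{-1/k}$.

\paragraph{Comparison with the original statements.}
These are Lemmas~1--3 of~\cite{MO11}, with the same formulas for the
parameters, and with two corrections to the arXiv text.
First, $\widetilde W_\alpha^k=D^{-1/2}W_\alpha^kD^{1/2}$, so the powers of
$D$ in the third lemma should be $\mp1/2$ rather than $\mp k/2$.
Second, the last two identifications need restrictions on the parameters.
Consider the path on four vertices, where
$(\ell_1,\ell_2,\ell_3)=(1/2,3/2,2)$.
\begin{itemize}
\item
For $F_D$ and $\eta\ge\Tr L^{-1}$, the extreme eigenvalues of the optimum
have ratio $(2-\lambda)/(1/2-\lambda)\ge4$.
For $\widetilde R_\gamma$ the ratio is $(4-2\gamma)/(1+\gamma)<4$.
\item
For $p=2$ and $\eta\ge1$, the optimum is $v_1v_1^T$, while every
$\widetilde W_\alpha$ has rank at least two.
Also, $\widetilde W_0$ is indefinite, so no multiple of it is feasible.
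\end{itemize}
The first sentences of Lemmas~\ref{lem:pr} and~\ref{lem:walk} give the
optimum in these cases too.

\section{Discussion and Conclusion}
\label{sxn:discussion}

The results reproved here are due to Mahoney and Orecchia, and the
ingredients of our proofs have precedents in several fields.
\begin{itemize}
\item
In spectral graph theory and machine learning, the duality proof appears
in~\cite{MO11} and again in Mahoney's lecture
notes~\cite[Section~17.3]{Mah16}.
Perry and Mahoney interpret the regularized program as a Bayesian
estimate~\cite{PM11}.
Allen-Zhu, Liao, and Orecchia use programs of the same form for spectral
sparsification, appealing to Lieb's concavity theorem for the convexity of
their regularizer~\cite{ALO15}.
\item
In optimization, the argument for Theorem~\ref{thm:main} is the first-order
criterion found in Boyd and Vandenberghe~\cite[Sections~3.1.3
and~4.2.3]{BV04}.
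The diagonal case of Theorem~\ref{thm:rayleigh} is an instance of Everett's
multiplier method for separable problems, which likewise needs no
convexity~\cite{Eve63}.
General reductions from matrix problems to problems on eigenvalues are given
by Lewis~\cite{Lew96} and Gowda~\cite{Gow19}; they rest on trace
inequalities of the type of von Neumann and Fan, which we do not need.
\item
In mathematical physics, Lemma~\ref{lem:heat} is the Gibbs variational
principle, and Furuichi derives analogues for Tsallis entropy from the
nonnegativity of a relative entropy~\cite{Fur08}.
The closest precedent for Theorem~\ref{thm:rayleigh} is Klein's inequality,
$\Tr[f(X)-f(Y)-f'(Y)(X-Y)]\ge0$ for differentiable convex $f$.
Its proof, like that of Peierls' inequality, expands one orthonormal basis
in the eigenbasis of a matrix~\cite{Car10}.
Our averaging step is that same device.
\end{itemize}

The shortest complete proof that we can assemble from this earlier work
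proves Klein's inequality with its equality case, and then runs the
first-order test, with an extra sign argument when the constraint
$X\succeq0$ is binding.
Applying the averaging step directly to the objective replaces all of this
by the single line~(\ref{eqn:key}).
No tangent plane is formed, and optimality, uniqueness, and singular optima
are handled together.

That line also explains the correspondence.
A penalty $\Tr f(X)$ acts on each eigenvector of the Laplacian separately,
giving $v_j$ the weight that minimizes $f(x)+\eta(\ell_j-\lambda)x$.
The three diffusions are the cases in which this weight is an exponential, a
reciprocal, or a power of an affine function of $\ell_j$.

\end{document}
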